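\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Res}{Res}

\title{Spectral radius and norm of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex symmetric matrix can have large norm and no nonzero eigenvalue. We prove that, for complex symmetric tensors of order $d\ge3$, the spectral radius $\rho$ determines the norm up to a factor polynomial in the dimension $N$. Every entry has modulus at most $C_dN\rho$, and the $\ell^d$ norm lies between $\rho$ and $C_dN\rho$ when $d\ge4$. For $d=3$ we obtain the factor $N^2$, and we show that a factor of order $N$ is necessary. For tensors without repeated indices, we bound the Frobenius norm and the maximum on the polydisc with optimal dependence on $N$. The proofs use the Hodge metric of the Fermat hypersurface.
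\end{abstract}

\maketitle

\section{Introduction}

Many applications of the eigenvalues of a real symmetric matrix rest on one fact: the largest of their absolute values is the norm of the matrix. In this work we ask whether the same is true for the eigenvalues of tensors, in the sense of Lim \cite{Lim} and Qi \cite{Qi}. We identify a symmetric tensor $T\in S^d\C^N$ with a symmetric $d$-linear form on $\C^N$, and with the polynomial $T(x)=T(x,\dots,x)$.

\begin{definition}
A number $\lambda\in\C$ is an \emph{eigenvalue} of $T$ if some nonzero $x\in\C^N$ satisfies
\[
\sum_{i_2,\dots,i_d=1}^N T_{i,i_2,\dots,i_d}\,x_{i_2}\cdots x_{i_d}=\lambda x_i^{d-1}\qquad\text{for } i=1,\dots,N.
\]
The \emph{spectral radius} $\rho(T)$ is the largest modulus of an eigenvalue. The \emph{norm} of $T$ is
\[
\|T\|=\max\bigl\{|T(y_1,\dots,y_d)| : y_j\in\C^N,\ \|y_j\|_d\le1\bigr\}.
\]
\end{definition}

It is elementary that $\rho(T)\le\|T\|$. Lower bounds for $\rho(T)$ are known when a variational principle is available. If $T$ has nonnegative entries, then $\rho(T)=\|T\|$; see \cite{Nik}. If $T$ is real and $d$ is even, then the extreme values of $T$ on the real $\ell^d$ sphere are eigenvalues \cite{Qi}. Neither argument applies to complex tensors, or even to real tensors of odd order. For $d=2$ no lower bound exists, because $(x_1+ix_2)^2$ is nilpotent. For non-symmetric tensors none exists in any order, as strictly triangular tensors show.

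The eigenvalues are the roots of the \emph{characteristic polynomial} $\varphi_T$, which has degree $N(d-1)^{N-1}$. Galuppi, Gesmundo, Turatti and Venturello conjectured that for $d\ge3$ only finitely many symmetric tensors have a given characteristic polynomial \cite[Conjecture 1.3]{GGTV}. They reduced this to the statement that $\rho(T)=0$ forces $T=0$, which they proved for binary forms and for plane cubics. By compactness, that statement would bound $\|T\|/\rho(T)$ by some function of $N$ and $d$. It says nothing about the size of this function, which is governed by a polynomial of exponential degree. Our main result is that the function grows at most linearly in $N$, or quadratically in the case of cubics.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $C_d$ such that, for all $N$ and all $T\in S^d\C^N$,
\[
\max|T_{i_1,\dots,i_d}|\le C_d\,N\rho(T)
\qquad\text{and}\qquad
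\rho(T)\le\|T\|\le
\begin{cases}
C_d\,N\rho(T)&\text{if } d\ge4,\\
C_3\,N^2\rho(T)&\text{if } d=3.
\end{cases}
\]
\end{theorem}

A polynomial factor cannot be avoided in general. In Example~\ref{ex:cubic} we construct, for every even $N$, a cubic with $\rho(T)=1$ and $\|T\|\ge\sqrt3\,N/4$.

For all but $N^2$ of the coefficients of $T$, we obtain bounds of the optimal order. Call a monomial \emph{reduced} if all its exponents are at most $d-2$. Let $T^\circ$ be the sum of the reduced terms of $T$, obtained by deleting the monomials $x_i^{d-1}x_j$. Write $\|T\|_F$ for the Frobenius norm, and $\|P\|_\infty$ for the maximum modulus of a polynomial $P$ on the unit polydisc. A real symmetric matrix satisfies $\|T\|_F\le\sqrt N\rho(T)$ and $\|T\|_\infty\le N\rho(T)$. Both inequalities extend to complex tensors.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$. Every $T\in S^d\C^N$ satisfies
\[
\|T^\circ\|_F\le C_d\sqrt N\,\rho(T)\qquad\text{and}\qquad \|T^\circ\|_\infty\le C_d\,N\rho(T).
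\]
If all monomials of $T$ are squarefree, then $\|T\|_\infty\le C_0N\rho(T)$, where $C_0$ is an absolute constant.
\end{theorem}

The dependence on $N$ is optimal in each of these inequalities, and the last one is optimal up to the value of $C_0$; see Example~\ref{ex:matching}.

Theorem~\ref{thm:main} gives an a priori bound for all solutions of the inverse eigenvalue problem, and so it implies the conjecture of \cite{GGTV}; see Corollary~\ref{cor:fibers}. Theorem~\ref{thm:sharp} gives a mixing lemma for uniform hypergraphs in terms of the roots of the characteristic polynomial. It also determines the order of the spectral radius of the centered adjacency tensor of a random hypergraph, which Liu and Bu \cite{LB} recently found for even $d$; see Corollary~\ref{cor:hypergraphs}.

The proofs start from the observation that, if $\bfu=x_1^d+\dots+x_N^d$ is the unit tensor, then $\bfu+tT$ is nonsingular for $|t|<1/\rho(T)$. The Schwarz lemma for period maps limits the speed at which the Hodge structure of this family can move. At $t=0$ the Hodge metric is a tensor product over the variables, and this speed is the norm of multiplication by $T$ on the Jacobian ring of $\bfu$. This gives Theorem~\ref{thm:sharp} in Section~\ref{sec:fermat}. In Section~\ref{sec:discs} we show that, on a disc smaller by a factor of order $N$, the whole family stays close to $\bfu$ up to a linear change of coordinates. In Section~\ref{sec:pencils} we bound that change of coordinates, using that the family is linear in $t$.

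\subsection*{Outlook and future work}
We do not know the optimal exponents of $N$ in Theorem~\ref{thm:main}. For $d=3$, the exponent for $\|T\|/\rho(T)$ lies between $1$ and $2$. For $d\ge4$ we know no sequence of tensors along which this ratio is unbounded. Proposition~\ref{prop:pencil} shows that the mechanism of Example~\ref{ex:cubic} cannot produce one.

\section{Preliminaries}

In this section we collect two elementary estimates and recall the Schwarz lemma for variations of Hodge structure. From now on $d\ge3$. The letter $C$ denotes positive constants which depend only on $d$ and may change from line to line.

Let $S=\bigoplus_m S_m=\C[x_1,\dots,x_N]$. For $W\in S_d$, let $J(W)$ be the ideal generated by the partial derivatives of $W$. We say that $W$ is \emph{nonsingular} if these have no common zero other than the origin. Thus $\lambda$ is an eigenvalue of $T$ if and only if $T-\lambda\bfu$ is singular.

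\subsection{Norms of tensors}
The polarization formula gives
\begin{equation}\label{eq:polar}
|T(y_1,\dots,y_d)|\le C\|T\|_\infty\|y_1\|_\infty\cdots\|y_d\|_\infty,
\qquad\text{hence}\qquad \|T\|\le C\|T\|_\infty .
\end{equation}
For an $N\times N$ matrix $h$, write $\|h\|$ for its operator norm on $\ell^d$. For $U\in S_d$, set
\[
\kappa(U)=\min_{\|x\|_d=1}\ \max_{\|y\|_d=1}|U(x,\dots,x,y)|.
\]
Then $U$ is nonsingular if and only if $\kappa(U)>0$.

\begin{lemma}\label{lem:kappa}
We have $\kappa(\bfu+E)\ge1-\|E\|$ for all $E\in S_d$. In particular $\rho(T)\le\|T\|$. Moreover, for all $U\in S_d$ and $h\in\GL_N$,
\begin{equation}\label{eq:coercive}
\kappa(U)\,\|h\|^{d-1}\le\|U\circ h\|\,\|h^{-1}\|.
\end{equation}
\end{lemma}

\begin{proof}
The function $\kappa$ is $1$-Lipschitz, and $\kappa(\bfu)=\|\bfu\|=1$ by H\"older's inequality and its equality case. This proves the first claim. It follows that $\bfu-T/\lambda$ is nonsingular when $|\lambda|>\|T\|$. Finally,
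\[
\kappa(U)\|hx\|_d^{d-1}\le\max_{\|y\|_d=1}|(U\circ h)(x,\dots,x,h^{-1}y)|\le\|U\circ h\|\,\|x\|_d^{d-1}\|h^{-1}\|.\qedhere
\]
\end{proof}

The next lemma is the source of all our operator estimates that are uniform in $N$. It is an operator version of the classical Riesz product argument. Let $B_0=I,B_1,B_2,\dots$ be operators on a finite-dimensional Hilbert space. For $P=\sum c_\alpha x^\alpha$, define
\[
P[B]=\sum_\alpha c_\alpha\, B_{\alpha_1}\otimes\dots\otimes B_{\alpha_N}.
\]

\begin{lemma}\label{lem:riesz}
If $P\in S_m$ and $\|B_a\|\le L^a$ for $1\le a\le m$, then $\|P[B]\|\le(3L)^m\|P\|_\infty$.
\end{lemma}

\begin{proof}
For $|z|=1$, the operator $k(z)=I+\sum_{a=1}^m(3L)^{-a}(\bar z^aB_a+z^aB_a^*)$ is positive semidefinite, because $2\sum_{a\ge1}3^{-a}=1$. So $\mathbf k(z)=k(z_1)\otimes\dots\otimes k(z_N)$ is positive semidefinite on the torus. Integrating against Haar measure gives $\int\mathbf k=I$ and $\int P\,\mathbf k=(3L)^{-m}P[B]$. For unit vectors $v$ and $w$, two applications of the Cauchy--Schwarz inequality give
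\[
\Bigl|\int P\,\langle\mathbf kv,w\rangle\Bigr|\le\|P\|_\infty\int\langle\mathbf kv,v\rangle^{1/2}\langle\mathbf kw,w\rangle^{1/2}\le\|P\|_\infty.\qedhere
\]
\end{proof}

\subsection{The Schwarz lemma for Hodge bundles}
We refer to \cite{SS} for the following standard facts. A polarized complex variation of Hodge structure on the unit disc is a flat bundle which splits, orthogonally for the \emph{Hodge metric}, as a sum of Hodge bundles $\calE_0\oplus\dots\oplus\calE_w$. We number them so that the sums $\calE_0\oplus\dots\oplus\calE_p$ form the Hodge filtration. Each $\calE_p$ is holomorphic as a graded piece of this filtration. The flat connection is
\begin{equation}\label{eq:connection}
\nabla=D+\theta\,dt+\theta^*d\bar t,
\end{equation}
where $D$ is the Chern connection of $\bigoplus\calE_p$ and the \emph{Higgs field} $\theta$ is a sum of holomorphic maps $\theta_p:\calE_{p-1}\to\calE_p$. Flatness gives $[D_t,D_{\bar t}]=\theta^*\theta-\theta\theta^*$.

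The fact that $\theta$ is bounded goes back to Griffiths and Schmid \cite{GS}. Our bundles have rank $(d-1)^N$, so we need a bound that depends only on $w$. A sharp Schwarz inequality of this kind appears in \cite[Section 4]{HLZ}. We include a proof, which follows Ahlfors' method.

\begin{lemma}\label{lem:schwarz}
For $1\le p\le w$, the operator norm of $\theta_p$ is at most $\sqrt{p(w+1-p)}/(1-|t|^2)$.
\end{lemma}

\begin{proof}
Fix $r<1$. Let $a_p=\|\theta_p\|^2$ and $b_p=p(w+1-p)\,r^2/(r^2-|t|^2)^2$, with $a_0=a_{w+1}=0$. Then
\[
\partial_t\partial_{\bar t}\log b_p=2b_p-b_{p-1}-b_{p+1}>0 .
\]
Let $M$ be the supremum of $a_p/b_p$ over $1\le p\le w$ and $|t|<r$, and assume $M>0$. It is attained for some $p$ at some point $t_0$. There, choose unit vectors $e\in\calE_{p-1}$ and $e'\in\calE_p$ with $\theta e=\sqrt{a_p}\,e'$ and $\theta^*e'=\sqrt{a_p}\,e$. Extend $e$ and $\ell=\langle\,\cdot\,,e'\rangle$ to holomorphic sections of $\calE_{p-1}$ and $\calE_p^*$ whose covariant derivatives vanish at $t_0$.

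The function $\psi=|\ell(\theta e)|^2/(\|e\|^2\|\ell\|^2)$ is at most $a_p$, with equality at $t_0$. Hence $\psi/b_p$ has a local maximum at $t_0$. Since $\ell(\theta e)$ is holomorphic, the curvature formula gives, at $t_0$,
\begin{align*}
\partial_t\partial_{\bar t}\log b_p\ \ge\ \partial_t\partial_{\bar t}\log\psi
&=\|\theta e\|^2-\|\theta^*e\|^2+\|\theta^*e'\|^2-\|\theta e'\|^2\\
&\ge 2a_p-a_{p-1}-a_{p+1}\ \ge\ M(2b_p-b_{p-1}-b_{p+1}).
\end{align*}
Therefore $M\le1$, and we let $r\to1$.
\end{proof}

\section{The Hodge metric at the unit tensor}\label{sec:fermat}

In this section we attach a Hodge structure to every nonsingular tensor, compute its metric at $\bfu$, and deduce Theorem~\ref{thm:sharp}.

\subsection{Jacobian rings and Hodge structures}
The cohomology of $\{W=0\}$ only sees one residue class of degrees in $S/J(W)$. To see all degrees we add variables, as in \cite{Loo}. For nonsingular $W\in S_d$, let
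\[
Y_W=\{W(x)+y^d-z^d=0\}\subset\mathbb P^{N+1}.
\]
Since $d\ge3$, for every residue class $r$ modulo $d$ we can fix $j,k\in\{1,\dots,d-1\}$ such that $d$ divides $r+N+j+k$. For $P\in S_m$ with $m\equiv r$, put $q=(m+N+j+k)/d$ and
\[
\omega_W(P)=(q-1)!\,\Res\frac{P\,y^{j-1}z^{k-1}\,\Omega}{(W+y^d-z^d)^q}\in H^N_{\mathrm{prim}}(Y_W,\C),
\]
where $\Omega$ is the standard twisted volume form on $\mathbb P^{N+1}$. Let $H_W=\omega_W(S)$ and $F_m=\omega_W(S_{\le m})$.

The Jacobian ring of $Y_W$ is $S/J(W)\otimes\C[y,z]/(y^{d-1},z^{d-1})$. Griffiths' theory of residues \cite{Gri} therefore gives the following facts.
\begin{itemize}
\item $H_W$ is the sum of $d$ eigenspaces, one for each $r$, for the group $\mu_d^2$ acting on $y$ and $z$. Each eigenspace is a polarized complex Hodge structure.
\item The Hodge components of these eigenspaces can be labelled $H_{W,m}$, for $0\le m\le N(d-2)$, so that $F_m=\bigoplus_{m'\le m}H_{W,m'}$. The map $\omega_W$ induces isomorphisms $(S/J(W))_m\cong F_m/F_{m-1}\cong H_{W,m}$.
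\item For every $P\in S$ and every holomorphic family $W_t$ of nonsingular forms,
\begin{equation}\label{eq:griffiths}
\omega_W(P\,\partial_iW)=\omega_W(\partial_iP),\qquad \nabla_t\,\omega_{W_t}(P)=-\omega_{W_t}(\dot W_tP).
\end{equation}
In particular, the Higgs field is multiplication by $-\dot W_t$ on $S/J(W_t)$.
\end{itemize}
Lemma~\ref{lem:schwarz} applies to each eigenspace with $w=\lfloor N(d-2)/d\rfloor\le N-1$. So every family of nonsingular forms over the unit disc satisfies
\begin{equation}\label{eq:theta}
\|\theta\|\le\frac{N}{2(1-|t|^2)} .
\end{equation}

Let $K=\C[x]/(x^{d-1})$, with the Hermitian metric for which the monomials are orthogonal and
\[
\|x^a\|^2=\gamma_a:=\Gamma\bigl(\tfrac{a+1}{d}\bigr)\big/\Gamma\bigl(1-\tfrac{a+1}{d}\bigr),\qquad 0\le a\le d-2.
\]
Let $H=K^{\otimes N}=S/J(\bfu)$, graded by degree. The reduced monomials form an orthogonal basis of $H$. The following formula is known in mathematical physics \cite{CV,AB}. We derive it from Pham's description of the homology of the Fermat hypersurface.

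\begin{lemma}\label{lem:fermat}
After multiplying the polarization of each of the $d$ eigenspaces by a positive constant, the map $H\to H_{\bfu}$ sending a reduced monomial $x^\alpha$ to $\omega_\bfu(x^\alpha)$ is a graded isometry.
\end{lemma}

\begin{proof}
Let $G=\mu_d^{N+1}$ act on $x_1,\dots,x_N,y$, with standard generators $g_1,\dots,g_{N+1}$. The monomial basis of the Jacobian ring shows that the eigenspaces of $G$ in $H^N_{\mathrm{prim}}(Y_\bfu)$ are lines. They are orthogonal and of pure Hodge type. Each $\omega=\omega_\bfu(x^\alpha)$ spans one of them, so we only need to compute $\|\omega\|$.

Put $a_i=(\alpha_i+1)/d$ for $i\le N$, $a_{N+1}=j/d$, and $a=\sum a_i=q-k/d$. Write $\chi_i=\exp(2\pi\sqrt{-1}\,a_i)$. Work in the chart $z=1$, and let $Q=\bfu(x)+y^d$. Pham's cycle in $\{Q=s\}$ is $\delta_s=\prod(1-g_i)\Delta_s$, where $\Delta_s$ is the set of points of $\{Q=s\}$ with nonnegative real coordinates. By Dirichlet's integral,
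\[
\int_{\delta_s}\frac{x^\alpha y^{j-1}dx\,dy}{dQ}=\pm\frac{s^{a-1}}{d^{N+1}\Gamma(a)}\prod_{i=1}^{N+1}(1-\chi_i)\Gamma(a_i).
\]
Since $(q-1)!\,(Q-s)^{-q}=\partial_s^{q-1}(Q-s)^{-1}$, the period of $\omega$ on $\delta=\delta_1$ is, up to sign, the $(q-1)$-st derivative of this function at $s=1$. Hence
\[
\Bigl|\int_\delta\omega\Bigr|=\frac{1}{d^{N+1}\Gamma(1-k/d)}\prod_{i=1}^{N+1}|1-\chi_i|\,\Gamma(a_i).
\]
The left side equals $\|\omega\|\,\|\delta'\|$, where $\delta'$ is the component of the Poincar\'e dual of $\delta$ in the line $\C\omega$. Pham's formula \cite{Pham}, \cite[Proposition 2.1]{Loo} states that
\[
\sum_{g\in G}(\delta\cdot g\delta)\,g=\pm\bigl(1-(g_1\cdots g_{N+1})^{-1}\bigr)\prod_{i=1}^{N+1}(1-g_i).
\]
Evaluating at the character of $\omega$ gives $\|\delta'\|^2=d^{-N-1}\,2\sin(\pi k/d)\prod_i|1-\chi_i|$. Finally, $|1-\chi_i|\,\Gamma(a_i)^2=2\pi\,\Gamma(a_i)/\Gamma(1-a_i)$. Thus $\|\omega\|^2$ equals $\gamma_{\alpha_1}\cdots\gamma_{\alpha_N}$ times a constant depending only on $d,N,j,k$.
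\end{proof}

We use these rescaled polarizations for all $W$. This does not affect Lemma~\ref{lem:schwarz} or \eqref{eq:theta}.

\subsection{Multiplication operators}
Let $X$ be multiplication by $x$ on $K$. For $P\in S$, write $P(X)$ for multiplication by $P$ on $H$.

\begin{lemma}\label{lem:lower}
Every $T\in S_d$ satisfies $\|T^\circ\|_\infty\le C\|T(X)\|$. If all monomials of $T$ are squarefree, the constant can be chosen independent of $d$.
\end{lemma}

\begin{proof}
Write $T^\circ=\sum c_\alpha x^\alpha$. For a nonempty set $\mathcal I\subseteq\{0,\dots,d-2\}$, consider the unit vector $v=|\mathcal I|^{-1/2}\sum_{a\in\mathcal I}x^a/\sqrt{\gamma_a}$, and let $m_a=\langle X^av,v\rangle$. For $|z|=1$, the unit vector $v_z(x)=v(\bar zx)$ satisfies $\langle X^av_z,v_z\rangle=m_az^a$. Testing $T(X)$ on $v_{z_1}\otimes\dots\otimes v_{z_N}$ shows that
\[
\widetilde T=\sum c_\alpha\, m_{\alpha_1}\cdots m_{\alpha_N}\,x^\alpha\qquad\text{satisfies}\qquad\|\widetilde T\|_\infty\le\|T(X)\|.
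\]
First take $\mathcal I=\{0,\dots,d-2\}$, so that $m_a>0$ for $a\le d-2$. For $z$ in the unit polydisc, apply Lemma~\ref{lem:riesz} to $\widetilde T(z_1x_1,\dots,z_Nx_N)$, with the scalars $B_a=1/m_a$ for $a\le d-2$ and $B_a=0$ otherwise. We obtain $|T^\circ(z)|\le C\|\widetilde T\|_\infty$.

In the squarefree case $\widetilde T=m_1^d\,T$. Take $\mathcal I=\{a:\frac14\le\frac{a+1}d\le\frac34\}$, which has at least $\max(2,d/3)$ elements. Let $L$ be a Lipschitz constant of $\log(\Gamma(s)/\Gamma(1-s))$ on $[\frac14,\frac34]$. Then
\[
m_1=\frac1{|\mathcal I|}\sum_{a,\,a+1\in\mathcal I}\sqrt{\gamma_{a+1}/\gamma_a}\ \ge\ \Bigl(1-\frac1{|\mathcal I|}\Bigr)e^{-L/2d},
\]
and so $m_1^d\ge4^{-3}e^{-L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By homogeneity, it is enough to prove the inequalities with $\rho(T)$ replaced by $1$, under the assumption $\rho(T)\le1$. This also covers the case $\rho(T)=0$. The family $\bfu+tT$ is then nonsingular on the unit disc, and its Higgs field at $t=0$ is $-T(X)$. By \eqref{eq:theta} we have $\|T(X)\|\le N/2$, and Lemma~\ref{lem:lower} gives both bounds on the polydisc.

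For the Frobenius norm, write $T^\circ=\sum c_\alpha x^\alpha$. Apply Lemma~\ref{lem:schwarz} with $p=1$ to the eigenspace $r=0$, and evaluate $\theta_1$ on $1\in H$. We get
\[
\sum_\alpha|c_\alpha|^2\prod_{i=1}^N\frac{\gamma_{\alpha_i}}{\gamma_0}\le\Bigl\lfloor\frac{N(d-2)}{d}\Bigr\rfloor .
\]
At most $d$ factors of each product differ from $1$. Hence $\|T^\circ\|_F^2\le\sum|c_\alpha|^2\le CN$.
\end{proof}

\begin{example}\label{ex:matching}
Let $d$ divide $N$, and let $T=x_1\cdots x_d+x_{d+1}\cdots x_{2d}+\dots+x_{N-d+1}\cdots x_N$. The eigenvalue equation at a coordinate of largest modulus gives $\rho(T)\le1/d$, and the all-ones vector gives equality. Thus $\|T\|_\infty=N\rho(T)$ and $\|T\|_F=\sqrt{N/(d-1)!}\;\rho(T)$.
\end{example}

\subsection{Uniform hypergraphs}
Let $\calG$ be a $d$-uniform hypergraph on $N\ge d$ vertices, and let $0\le p\le1$. With the normalization of \cite{CD}, the \emph{centered adjacency tensor} of $\calG$ is
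\[
T_{\calG,p}=d\sum_{|e|=d}(\mathbf 1_{e\in\calG}-p)\prod_{i\in e}x_i.
\]
Write $e(Z)$ for the number of edges contained in a set of vertices $Z$.

\begin{corollary}\label{cor:hypergraphs}
For all $\calG$, $p$ and $Z$,
\[
\Bigl|e(Z)-p\binom{|Z|}{d}\Bigr|\le\frac{C_0N}{d}\,\rho(T_{\calG,p})
\qquad\text{and}\qquad
\min(p,1-p)\,N^{(d-1)/2}\le C\rho(T_{\calG,p}).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sharp}. For the first bound, evaluate $T_{\calG,p}$ at the indicator vector of $Z$. For the second, note that each of its $\binom Nd$ coefficients has modulus at least $\min(p,1-p)$.
\end{proof}

For the Erd\H os--R\'enyi hypergraph with fixed $0<p<1$, the Euclidean injective norm of $T_{\calG,p}$ is $O(\sqrt N)$ with high probability. This is \cite[Lemma 3.2]{LB}, whose proof does not use the parity of $d$. Hence $\rho(T_{\calG,p})\le\|T_{\calG,p}\|=O(N^{(d-1)/2})$, and the second bound has the right order for every $d\ge3$.

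\section{Discs of nonsingular tensors}\label{sec:discs}

The Higgs field at $t=0$ does not see the monomials $x_i^{d-1}x_j$, so we must follow the family away from the origin. In this section we prove a quantitative local Torelli theorem around $\bfu$. Its key feature is that the period matrix can be controlled on a ball whose radius does not depend on $N$.

\subsection{The period matrix}
Identify $H_\bfu$ with $H$. By the first relation in \eqref{eq:griffiths}, we have $\omega_\bfu=\pi^{\otimes N}$, where $\pi:\C[x]\to K$ is the linear map
\[
\pi(x^{b+kd})=x^b\prod_{l=0}^{k-1}\Bigl(\frac{b+1}{d}+l\Bigr),\qquad 0\le b\le d-1,\quad k\ge0.
\]
Define operators $A_a$ on $K$ by $A_ax^b=\pi(x^{a+b})$ for $0\le b\le d-2$. Then $\omega_\bfu(Px^\beta)=P[A]\,x^\beta$ for every reduced monomial $x^\beta$.

For an operator $\Lambda$ on $H$, let $\Lambda^+$ be its component that raises degrees by exactly $d$. Since the grading is orthogonal, $\|\Lambda^+\|\le\|\Lambda\|$. For $P\in S_d$ we have $P[A]^+=P(X)$.

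Let $\mathcal B=\{E\in S_d:\|E\|_\infty<\eps_0\}$, where $\eps_0$ depends only on $d$. By \eqref{eq:polar} and Lemma~\ref{lem:kappa}, we can choose $\eps_0$ so that $\kappa(\bfu+E)\ge\frac12$ on $\mathcal B$. Parallel transport in $\mathcal B$ identifies $H_{\bfu+E}$ with $H$. The \emph{period matrix} is the operator $\Pi_E$ on $H$ given by $\Pi_E\,x^\beta=\omega_{\bfu+E}(x^\beta)$. Write $\partial_P\Pi_E$ for its derivative in the direction $P\in S_d$.

\begin{lemma}\label{lem:period}
If $\eps_0$ is small enough, then for all $E\in\mathcal B$ and $P\in S_d$,
\[
\|P[A]\|\le C\|P\|_\infty,\qquad\|\Pi_E-I\|\le C\|E\|_\infty,\qquad\|\partial_P\Pi_E+P[A]\|\le C\|E\|_\infty\|P\|_\infty .
\]
\end{lemma}

\begin{proof}
For $1\le a\le dk$, the formula for $\pi$ gives
\[
\|A_a\|\le C\,(\lfloor a/d\rfloor+1)!\le C\,2^ak^{a/d}\le(Ck^{1/d})^a.
\]
By Lemma~\ref{lem:riesz}, every $Q\in S_{dk}$ with $k\ge1$ satisfies
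\[
\|Q[A]\|\le(Ck)^k\|Q\|_\infty\le C^kk!\,\|Q\|_\infty .
\]
By the second relation in \eqref{eq:griffiths}, the Taylor series at the origin are
\[
\Pi_E=\sum_{k\ge0}\frac{(-1)^k}{k!}\,(E^k)[A],\qquad
\partial_P\Pi_E=-\sum_{k\ge0}\frac{(-1)^k}{k!}\,(PE^k)[A].
\]
The norm $\|\cdot\|_\infty$ is submultiplicative. So the $k$-th terms have norms at most $C^k\|E\|_\infty^k$ and $(k+1)C^{k+1}\|P\|_\infty\|E\|_\infty^k$, respectively. Summing over $k\ge1$ completes the proof.
\end{proof}

\subsection{A uniform normal form}
Let $R\subset S_d$ be the span of the reduced monomials.

\begin{theorem}\label{thm:disc}
There is $\sigma>0$, depending only on $d$, with the following property. Let $W_t$, for $|t|<1$, be a holomorphic family of nonsingular forms with $W_0=\bfu$. Then for $|t|<\sigma/N$ there are holomorphic $E_t\in R$ and $g_t\in\GL_N$, with $g_0=I$, such that
\[
W_t=(\bfu+E_t)\circ g_t\qquad\text{and}\qquad\|E_t\|_\infty\le CN|t|.
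\]
\end{theorem}

\begin{proof}
We will choose a small $\eps<\eps_0$ first, and then $\sigma\le\frac14$. The constants below do not depend on these choices.

\emph{Step 1: local lifting.} Assume that $\|\Pi_E-I\|\le\frac12$ whenever $\|E\|_\infty<\eps$. Then $\Pi_E$ is invertible. It maps $H_{\le m}$ into the subspace $F_m$ of $H_{\bfu+E}$, hence onto it, because the dimensions agree. Taking $m=d$ gives $S_d=R+J(\bfu+E)_d$. Therefore the map
\[
\Psi:\{E\in R:\|E\|_\infty<\eps\}\times\GL_N\to S_d,\qquad\Psi(E,g)=(\bfu+E)\circ g,
\]
is a submersion. There are exactly $N^2$ non-reduced monomials of degree $d$, so $\Psi$ is a local biholomorphism. Let $r\le\sigma/N$ be maximal such that $W_t$ has a holomorphic lift $(E_t,g_t)$ on $|t|<r$ starting at $(0,I)$. Put $U_t=\bfu+E_t$.

\emph{Step 2: the speed of $E_t$.} The maps $g_t$ give a $\mu_d^2$-equivariant isomorphism between the families $Y_{W_t}$ and $Y_{U_t}$. By \eqref{eq:theta}, the Higgs field of the family $U_t$ has norm at most $N$ for $|t|<r$. By \eqref{eq:connection}, the Hodge norm of a flat section changes by a factor of at most $e^{2N|t|}<2$ between $0$ and $t$. So the Hodge norm of $H_{U_t}$ is within a factor $2$ of the norm of $H$.

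Write $\Pi=\Pi_{E_t}$ and $\Lambda=\Pi^{-1}\dot\Pi$. For $v\in H_m$, the section $\Pi v$ lies in $F_m$, and
\[
\dot\Pi v=\nabla_t(\Pi v)=D_t(\Pi v)+\theta\,\Pi v.
\]
The first term lies in $F_m=\Pi(H_{\le m})$, and the second has norm at most $CN\|v\|$. Thus $\Lambda v$ is within distance $CN\|v\|$ of $H_{\le m}$. As this holds for every $m$, we obtain $\|\Lambda^+\|\le CN$.

On the other hand, Lemma~\ref{lem:period} gives $\|\Lambda+\dot E_t[A]\|\le C\eps\|\dot E_t\|_\infty$. Since $\dot E_t\in R$ and $\dot E_t[A]^+=\dot E_t(X)$, Lemma~\ref{lem:lower} yields
\[
\|\dot E_t\|_\infty\le C\|\dot E_t(X)\|\le CN+C\eps\|\dot E_t\|_\infty .
\]
For small $\eps$ we get $\|\dot E_t\|_\infty\le CN$, and so $\|E_t\|_\infty\le CN|t|$. Choose $\sigma$ so that this is at most $\eps/2$ for $|t|\le\sigma/N$.

\emph{Step 3: continuation.} Apply \eqref{eq:coercive} to the pairs $(U_t,g_t)$ and $(W_t,g_t^{-1})$. This gives
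\[
\max\bigl(\|g_t\|,\|g_t^{-1}\|\bigr)^{d-2}\le\max\bigl(\|W_t\|/\kappa(U_t),\ \|U_t\|/\kappa(W_t)\bigr).
\]
The right side is bounded for $|t|<r$, because $W_t$ is nonsingular on the closed disc $|t|\le r$. Since $d\ge3$, the lift stays in a compact subset of the domain of $\Psi$. Its derivative is then bounded, so it extends continuously to $|t|\le r$. Local inverses of $\Psi$ extend it to a larger disc. By maximality, $r=\sigma/N$.
\end{proof}

\section{Norms of symmetric tensors}\label{sec:pencils}

In this section we prove Theorem~\ref{thm:main}. For an arbitrary family, nothing can be said about the matrices $g_t$ of Theorem~\ref{thm:disc}. For a pencil, we show that they cannot move fast.

\subsection{Almost isotrivial pencils}

\begin{proposition}\label{prop:pencil}
There is $\eps>0$, depending only on $d$, with the following property. Suppose that $\bfu+tT=U_t\circ g_t$ for $|t|<2$, where $U_t\in S_d$ and $g_t\in\GL_N$ are holomorphic, $g_0=I$, and $\|U_t-\bfu\|_\infty\le\eps$. If $d\ge4$, then $\|T\|\le C$. If $d=3$, then all entries of $T$ have modulus at most $C$, and $\|T\|\le CN$.
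\end{proposition}

\begin{proof}
We take $\eps<\eps_0$, and the constants below do not depend on $\eps$. For a matrix $h$, put $|h|=\|h\|$ if $d\ge4$, and $|h|=\max|h_{ij}|$ if $d=3$. Let $\xi_t=\dot g_tg_t^{-1}$. Then
\[
T(x)=\dot U_0(x)+d\,\bfu(x,\dots,x,\xi_0x),
\]
and $\|\dot U_0\|_\infty\le\eps$ by Cauchy's estimate. Since $\|\xi_0\|\le N\max|(\xi_0)_{ij}|$, it is enough to prove $|\xi_0|\le C$.

We first rescale as in Zalcman's lemma \cite{Zal}. Choose $t_0$, with $|t_0|<1$, maximizing $(1-|t|)\,|\xi_t|$ on the closed unit disc. Put $\delta=(1-|t_0|)/2$ and $M=\delta\,|\xi_{t_0}|$. Then $|\xi_0|\le2M$, so it is enough to prove $M\le C$. Moreover $|\xi_t|\le2M/\delta$ for $|t-t_0|\le\delta$. Reparametrize by $t\mapsto t_0+\delta t$, and keep the same notation. Now $U_t\circ g_t$ is an affine function of $t$, and for $|t|\le1$,
\[
|\xi_0|=M,\qquad|\xi_t|\le2M,\qquad\|U_t-\bfu\|_\infty,\ \|\dot U_t\|_\infty,\ \|\ddot U_t\|_\infty\le\eps .
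\]
Let $h_{t,s}=g_tg_s^{-1}$, so that $h_{t,s}^{-1}=h_{s,t}$. Expand the affine function $U_t\circ g_t$ at $t=s$, and compose with $g_s^{-1}$. We obtain
\begin{equation}\label{eq:affine}
U_t(h_{t,s}x)=U_s(x)+(t-s)\bigl(\dot U_s(x)+d\,U_s(x,\dots,x,\xi_sx)\bigr).
\end{equation}

\emph{The case $d\ge4$.} Let $G$ be the maximum of $\|h_{t,s}\|$ for $|s|,|t|\le1$. By \eqref{eq:affine} and \eqref{eq:polar}, we have $\|U_t\circ h_{t,s}\|\le C(1+M)$. Since $\kappa(U_t)\ge\frac12$, inequality \eqref{eq:coercive} gives $G^{d-2}\le C(1+M)$. Cauchy's estimate for $h_{t,0}$ at $t=0$ gives $M\le G$. Thus $M^{d-2}\le C(1+M)$, and $M\le C$ because $d-2\ge2$.

\emph{The case $d=3$.} Let $e_1,\dots,e_N$ be the standard basis. By \eqref{eq:polar}, for all vectors $v$ and $w$,
\begin{equation}\label{eq:entry}
|U_t(v,w,e_l)-v_lw_l|\le C\eps\|v\|_\infty\|w\|_\infty .
\end{equation}
Polarize \eqref{eq:affine} and evaluate it at $(e_i,e_i,h_{s,t}e_l)$. Since $\xi_sh_{s,t}=\partial_sh_{s,t}$, we get
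\begin{multline*}
U_t(h_{t,s}e_i,h_{t,s}e_i,e_l)=U_s(e_i,e_i,h_{s,t}e_l)\\
+(t-s)\bigl(\dot U_s(e_i,e_i,h_{s,t}e_l)+2U_s(\xi_se_i,e_i,h_{s,t}e_l)+U_s(e_i,e_i,\partial_sh_{s,t}e_l)\bigr).
\end{multline*}
Choose $i$ and $l$ so that the $(l,i)$ entry of $h_{t,s}$ has the largest modulus. For small $\eps$, \eqref{eq:entry} shows that the left side has modulus at least $\frac12|h_{t,s}|^2$. Every term on the right has a basis vector among its arguments, so \eqref{eq:entry} and \eqref{eq:polar} give
\begin{equation}\label{eq:closed}
|h_{t,s}|^2\le C(1+M)\,|h_{s,t}|+C\,|\partial_sh_{s,t}|.
\end{equation}
Let $\eta=1-\max(|s|,|t|)$, and let $G$ be the maximum of $\eta\,|h_{t,s}|$ on the closed unit bidisc. At a point where it is attained, $|h_{t,s}|=G/\eta$ and $|h_{s,t}|\le G/\eta$. Cauchy's estimate on a disc of radius $\eta/2$ gives $|\partial_sh_{s,t}|\le4G/\eta^2$. Substituting in \eqref{eq:closed} yields $G\le C(1+M)$. By Cauchy's estimate again,
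\[
h_{t,0}=I+t\xi+t^2\zeta+\cdots\qquad\text{with}\qquad|\xi|=M,\quad|\zeta|\le C(1+M).
\]
By \eqref{eq:affine}, the coefficient of $t^2$ in $U_t(h_{t,0}x)$ vanishes:
\[
3U_0(x,\xi x,\xi x)+3U_0(x,x,\zeta x)+3\dot U_0(x,x,\xi x)+\tfrac12\ddot U_0(x)=0.
\]
Together with \eqref{eq:entry} and \eqref{eq:polar}, this shows that every coefficient of the cubic $\bfu(x,\xi x,\xi x)=\sum_ix_i(\xi x)_i^2$ has modulus at most $\beta=C(\eps M^2+M+1)$. The coefficient of $x_j^3$ is $\xi_{jj}^2$. For $i\ne j$, the coefficient of $x_ix_j^2$ is $\xi_{ij}^2+2\xi_{jj}\xi_{ji}$. Hence $M^2\le\beta+2M\sqrt\beta$, which implies $M^2\le6\beta$. For small $\eps$, this forces $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $\rho(T)\le\|T\|$ is part of Lemma~\ref{lem:kappa}. By homogeneity, it is enough to prove the other bounds with $\rho(T)$ replaced by $1$, under the assumption $\rho(T)\le1$. Then Theorem~\ref{thm:disc} applies to $W_t=\bfu+tT$. If $\tau>0$ is a small enough constant depending only on $d$, it shows that the tensor $\tau T/N$ satisfies the hypothesis of Proposition~\ref{prop:pencil}. The bounds follow. For $d\ge4$, we also use that every entry of $T$ has modulus at most $\|T\|$.
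\end{proof}

\begin{corollary}\label{cor:fibers}
Let $d\ge3$, and let $\varphi$ be a polynomial whose roots have modulus at most $\varrho$. Then every $T\in S^d\C^N$ with $\varphi_T=\varphi$ has entries of modulus at most $C_dN\varrho$. The map $T\mapsto\varphi_T$ is proper, its image is closed, and all its fibers are finite.
\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{thm:main}. It shows that preimages of bounded sets are bounded, so the map is proper and has closed image. Each fiber is a bounded complex algebraic set, hence finite.
\end{proof}

\subsection{Cubics with small spectrum and large norm}
We end by showing that the factor $N$ in Proposition~\ref{prop:pencil} is necessary for cubics. In particular, Theorem~\ref{thm:main} cannot hold for $d=3$ with a bound on the norm that is independent of $N$.

\begin{example}\label{ex:cubic}
Let $N=2m$, with coordinates $x_1,y_1,\dots,x_m,y_m$. Put $a_j=x_j+y_j$ and $b_j=x_j-y_j$, so that $4\bfu=\sum_j(a_j^3+3a_jb_j^2)$. Let $\nu$ be a primitive cube root of unity, and define linear forms
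\[
s_0=\frac{a_1+\dots+a_m}{\nu-1},\qquad s_j=s_{j-1}+a_j,\qquad\ell_j=s_j+s_{j-1}\qquad(1\le j\le m).
\]
Then $s_m=\nu s_0$, and the following sum telescopes:
\[
\sum_j(a_j^3+3a_j\ell_j^2)=4\sum_j(s_j^3-s_{j-1}^3)=4(s_m^3-s_0^3)=0.
\]
Let $T=\frac32\sum_ja_jb_j\ell_j$. Completing the squares and using this identity gives
\[
4(\bfu+tT)=\sum_j\bigl((1+t^2)\,a_j^3+3a_j(b_j+t\ell_j)^2\bigr).
\]
The forms $\ell_j$ involve only $a_1,\dots,a_m$, so the forms $a_j$ and $b_j+t\ell_j$ are coordinates for every $t$. Hence $\bfu+tT$ is singular exactly when $t^2=-1$. The nonzero eigenvalues of $T$ are therefore $\pm\sqrt{-1}$, and $\rho(T)=1$. For $|t|<1$, the formula also shows that $\bfu+tT=\bfu\circ g_t$ with $g_t$ holomorphic and $g_0=I$.

At the point with all $x_j=1$ and all $y_j=0$, we have $a_j=b_j=1$, and so
\[
T=\frac32\sum_j(s_j^2-s_{j-1}^2)=\frac32\,m^2\,\frac{\nu+1}{\nu-1}.
\]
This number has modulus $\frac{\sqrt3}2m^2$, and the point has $\ell^3$ norm $m^{1/3}$. Thus $\|T\|\ge\frac{\sqrt3}4N$. Since $\|T\|_\infty\ge\frac{\sqrt3}8N^2$, the example also shows that, for $d=3$, one cannot replace $\|T^\circ\|_\infty$ by $\|T\|_\infty$ in Theorem~\ref{thm:sharp}.
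\end{example}

\end{document}
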